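\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Empty Cubes and Boxes in Arbitrary Orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cube in $\Real^3$ that may rotate, translate and change its size has seven degrees of freedom.
We prove that $n$ points in general position admit $O(n^{5+\eps})$ empty cubes with seven contact pairs, for every $\eps>0$, and that some point sets admit $\Omega(n^5)$.
This determines the exponent for the number of vertices of the three-dimensional $L_\infty$ Voronoi diagram taken over all rotations of the axes.
The general theory of lower envelopes gives only $O(n^{6+\eps})$.
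For maximal empty boxes, which have nine degrees of freedom, we prove the bounds $O(n^{6+\eps})$ and $\Omega(n^6)$.
Our constructions work in every dimension $d\ge2$, where they give $\Omega(n^{d(d-1)/2+\lceil d/2\rceil})$ cubes and $\Omega(n^{d(d+1)/2})$ boxes.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the following question.
\begin{quote}
\textit{Among $n$ points in general position in $\Real^3$, in how many ways can a cube of any size and orientation touch seven points and have none in its interior?}
\end{quote}
A contact pair of a cube or box consists of an input point and a facet that contains it.
We call an empty cube or box \emph{critical} if it has as many contact pairs as degrees of freedom.
Bae and Yoon~\cite{by} proved that the maximum number of critical squares in the plane is $\Theta(n^2)$.
They also showed that these squares account for all changes of the $L_\infty$ Voronoi diagram as the axes rotate.

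In space, the rotating diagram is the minimization diagram of $n$ distance functions on the six-dimensional manifold $\SO(3)\times\Real^3$, and the critical cubes are its vertices.
There are trivially $O(n^7)$ of them, and Sharir's theorem on lower envelopes~\cite{sharir} improves this to $O(n^{6+\eps})$.
We save a second factor of $n$ and show that the exponent cannot be lowered further.
Our results on the maximum numbers over all sets of $n$ points are as follows.
\begin{enumerate}[(1)]
\item The number of \emph{critical cubes} in $\Real^3$ is $\Omega(n^5)$ and $O(n^{5+\eps})$.
\item The number of \emph{critical boxes} in $\Real^3$ is $\Omega(n^6)$ and $O(n^{6+\eps})$.
\item In $\Real^d$, there can be $\Omega(n^{\binom d2+\lceil d/2\rceil})$ critical cubes and $\Omega(n^{\binom d2+d})$ critical boxes.
\end{enumerate}
With fixed axes, the worst-case numbers are $\Theta(n^{\lceil d/2\rceil})$ for cubes~\cite{bsty} and $\Theta(n^d)$ for boxes~\cite{krsv,dj}.
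So (3) says that each of the $\binom d2$ rotational degrees of freedom can contribute a full factor of $n$ on top of the worst case for one orientation.
We conjecture that the exponents in (3) are optimal for all $d$, but we prove no matching upper bound for $d\ge4$.
Our results are combinatorial, and we give no algorithm.

The planar proof charges each critical square to a simpler one, by shrinking it or by following it through the one-parameter family of orientations.
In space the main difficulty comes from cubes that are clamped between two points on opposite facets.
When we release these two contacts and follow the curve defined by the other five, the empty space may close at once.
We show that it can reopen only a constant number of times before either a simpler configuration appears nearby or every position becomes blocked by many points.
The constant does not depend on how ``many'' is quantified.
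Hence, apart from the simpler configurations, random sampling has to pay for only five of the seven contacts.

\paragraph*{Related work.}
Critical placements of similar copies of a convex polygon in the plane were studied by Chew and Kedem~\cite{ck}.
Chaudhuri, Nandy and Das~\cite{cnd} gave an $O(n^3)$ bound for maximal empty rectangles in arbitrary orientation, of which (2) is the spatial counterpart.
For a box that only translates among polyhedral obstacles in $\Real^3$, see Halperin and Yap~\cite{hy} and Nivasch~\cite{nivasch}.
We know of no earlier bounds for rotating cubes or boxes among points in space beyond those that hold for all lower envelopes.

We rely on the envelope bounds of Sharir~\cite{sharir}, of Agarwal, Schwarzkopf and Sharir~\cite{ass}, and of Koltun and Sharir~\cite{ks}.
Several ideas are also borrowed.
Removing a contact by sliding or shrinking appears in~\cite{bsty,by}.
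Our use of sampling follows Clarkson and Shor~\cite{cs}.
The distinction between shallow and deep closings of the gap between two envelopes is modelled on the red--blue argument that Rubin~\cite{rubin} uses for kinetic Delaunay triangulations.

Section~\ref{sec:pre} fixes the terminology.
Section~\ref{sec:env} bounds two auxiliary families by means of envelopes.
Cubes are counted in Section~\ref{sec:cubes} and boxes in Section~\ref{sec:boxes}.

\section{Preliminaries}\label{sec:pre}

An \emph{orientation} is a matrix $\theta\in\SO(d)$.
We denote its rows by $u_1,\dots,u_d$ and write $h_i(p)=\langle p,u_i\rangle$.
A \emph{box} in orientation $\theta$ is a set
\[
\{p : x_i\le h_i(p)\le x_i' \text{ for all } i\},\qquad x_i<x'_i .
\]
It is a \emph{cube} of side $s$ if $x_i'=x_i+s$ for all $i$.
The closed facets in the hyperplanes $h_i=x_i$ and $h_i=x_i'$ are denoted by $(i,-)$ and $(i,+)$, and they \emph{belong to axis $i$}.
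Cubes form a manifold of dimension $\binom d2+d+1$ and boxes one of dimension $\binom d2+2d$.
We count parameter tuples, so each geometric cube or box is counted a constant number of times.
We may therefore relabel the facets by a rotational symmetry of the cube whenever this is convenient.

Let $P$ be a set of $n$ points.
The \emph{depth} of a box is the number of points of $P$ in its interior, and the box is \emph{empty} if its depth is zero.
A \emph{contact pair} is a pair $(p,F)$ with $p\in P$ on the facet $F$, and $p$ is then a \emph{contact point}.

By an \emph{equation} we mean a condition of the form
\begin{equation}\label{eq:contact}
h_i(p)=x_i+\lambda(x_i'-x_i),\qquad p\in P,\quad \lambda\in\{0,\tfrac13,1\}.
\end{equation}
Each contact pair gives an equation with $\lambda\in\{0,1\}$.
The value $\frac13$ serves a technical purpose in Section~\ref{sec:upper}.
We make the following \emph{general position assumption}, on the manifold of cubes and on that of boxes.
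\begin{quote}
\textit{In any system of equations in which no pair $(p,i)$ occurs twice, the differentials are linearly independent at every solution.}
\end{quote}
The derivatives of such equations with respect to the points are independent, since the $u_i$ are.
By Sard's theorem, almost every $P$ is thus in general position.

We use two consequences throughout.
First, a solvable system has no more equations than the number of variables on which it depends.
In particular, no cube in $\Real^3$ satisfies eight equations.
Second, if the two numbers are equal, then the solutions in those variables are isolated, and there are $O(1)$ of them because the system is algebraic of bounded size.

Throughout, $\eps>0$ is arbitrary but fixed, and hidden constants may depend on $\eps$ and $d$.
Except in the lower bound constructions, $d=3$.
We then call $h_3$ the \emph{height}, the facets of axis $3$ the \emph{top} and \emph{bottom}, and the other four facets \emph{lateral}.

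\section{Empty Cubes and Envelopes}\label{sec:env}

\subsection{Vertices of envelopes}

Let $M$ be a smooth semialgebraic manifold of dimension $j$.
Let $\mathcal F$ and $\mathcal G$ be families of at most $n$ continuous semialgebraic functions on $M$.
Assume that $M$ and all the functions have constant description complexity.
A \emph{simple vertex} is a point $(m,y)\in M\times\Real$ such that
\begin{itemize}
\item $g(m)\le y\le f(m)$ for all $f\in\mathcal F$ and $g\in\mathcal G$, and
\item equality holds for exactly $j+1$ functions, which are smooth near $m$ and whose graphs meet transversally at $(m,y)$.
\end{itemize}

\begin{lemma}[\cite{sharir,ass,ks}]\label{lem:env}
If $\mathcal G=\emptyset$, or if $j\le3$, then the number of simple vertices is $O(n^{j+\eps})$.
\end{lemma}

The first case is Sharir's theorem.
The second is the bound on the region between two envelopes, proved for $j\le2$ in~\cite{ass} and for $j=3$ in~\cite{ks}.
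These results are stated for $M=\Real^j$, and the passage to a general $M$ is routine.
Split $M$ into $O(1)$ cells, each the image of some $\Real^i$ under a semialgebraic diffeomorphism of constant complexity.
Simple vertices survive small perturbations of the functions, so we may assume that they all lie in $j$-dimensional cells.
The bound does not depend on the size of the coefficients.

\subsection{Pinned cubes and prisms}

A cube is \emph{pinned} if it satisfies seven equations that involve at most six points, all of which lie on its boundary.

\begin{lemma}\label{lem:pinned}
There are $O(n^{5+\eps})$ empty pinned cubes.
\end{lemma}
\begin{proof}
Those whose equations involve at most five points number $O(n^5)$.
For any other, one point $p$ occurs in two equations, say on axes $1$ and $2$ with values $\lambda_1$ and $\lambda_2$.
There is no eighth equation.
So the other five points lie in relative interiors of facets, the remaining points lie outside the closed cube, and $\lambda_3:=(h_3(p)-x_3)/s$ belongs to $(0,1)$.

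Fix $p,\lambda_1,\lambda_2$, in one of $O(n)$ ways, and replace $\lambda_1$ and $\lambda_2$ by very close values in $(0,1)$.
By the implicit function theorem, each of the finitely many cubes under consideration moves slightly and keeps its five other contacts.
Its interior now contains $p$ and no other point of $P$.

On the four-dimensional manifold of pairs $(\theta,\lambda_3)\in\SO(3)\times(0,1)$, define
\[
f_z=\max_{i=1,2,3}\ \max\left\{\frac{h_i(z)-h_i(p)}{1-\lambda_i},\ \frac{h_i(p)-h_i(z)}{\lambda_i}\right\}
\qquad (z\in P\setminus\{p\}).
\]
This is the side length at which a cube growing from $p$ reaches $z$.
Each perturbed cube is a simple vertex of the region $s\le\min_z f_z$.
By Lemma~\ref{lem:env} there are $O(n^{4+\eps})$ of them.
\end{proof}

Suppose that six distinct points lie on the lateral facets of a cube.
We call the part of the cube between the heights of the lowest and the highest of these points a \emph{prism}.
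The six equations determine $(\theta,x_1,x_2,s)$ up to $O(1)$ choices.
By general position, no further equation on axis $1$ or $2$ holds, and no two points of $P$ have the same height.
Indeed, two such points would give eight equations for a suitable $x_3$.
Hence an empty prism contains only its six points, and each of them is on exactly one lateral facet.

\begin{lemma}\label{lem:prism}
There are $O(n^{5+\eps})$ empty prisms.
\end{lemma}
\begin{proof}
Let $a$ be the highest and $b$ the lowest of the six points, and put
\[
w_z=\max\{0,\ h_3(z)-h_3(a),\ h_3(b)-h_3(z)\}.
\]
In each of two cases we fix some contact pairs, among them those of $a$ and $b$, and let $z$ range over the points that are not fixed.
The number $\Lambda$ is chosen large enough for all the finitely many prisms at once.

First, suppose that the facets containing $a$ and $b$ belong to the same axis, say axis $1$.
Let $c$ be the number of contact pairs on axis $2$.
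Their equations depend only on $(u_2,x_2,s)$, so $c\le4$.
For the same reason $6-c\le4$.
Fix the $6-c$ pairs on axis $1$.
They define a manifold of dimension $c-1\le3$ in the variables $(\theta,x_1,s)$.
On it, let
\begin{align*}
v_z&=\max\{w_z,\ x_1-h_1(z),\ h_1(z)-x_1-s\},\\
f_z&=h_2(z)-s+\Lambda\max\{v_z,\ h_2(a)-h_2(z)\},\\
g_z&=h_2(z)-\Lambda\max\{v_z,\ h_2(z)-h_2(a)\}.
\end{align*}
At an empty prism we have $x_2<h_2(a)<x_2+s$, and we claim that $g_z\le x_2\le f_z$ for every $z$.
If the coefficient of $\Lambda$ is positive, the inequality is strict because $\Lambda$ is large.
If it is zero, the inequality follows from emptiness, and it is tight exactly for the $c$ contact pairs on axis $2$.
For these pairs the coefficient vanishes on a whole neighborhood.
So the prism is a simple vertex, and Lemma~\ref{lem:env} gives $O(n^{6-c}\cdot n^{c-1+\eps})$ prisms in total.

Second, suppose that the two facets belong to different axes.
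We may assume that they are $(1,-)$ and $(2,-)$.
Let $c$ be the number of contact pairs on $(1,+)$ and $(2,+)$ together.
Then $c\ge1$, as the six equations must depend on $s$.
Fix the other $6-c$ pairs.
They define a manifold of dimension $c-1$ in the variables $(\theta,x_1,x_2)$.
As before, the prism is a simple vertex of the region $s\le\min_z f_z$, where now
\[
f_z=\max\{h_1(z)-x_1,\ h_2(z)-x_2\}+\Lambda\max\{w_z,\ x_1-h_1(z),\ x_2-h_2(z)\}.
\]
The total is again $O(n^{6-c}\cdot n^{c-1+\eps})$.
\end{proof}

\section{Number of Critical Cubes}\label{sec:cubes}

This section proves our two main theorems.

\begin{theorem}\label{thm:lower}
For every fixed $d\ge2$ and all large $n$, some set of $n$ points in general position in $\Real^d$ has $\Omega(n^{\binom d2+\lceil d/2\rceil})$ critical cubes, each with $\binom d2+d+1$ distinct contact points.
\end{theorem}

\begin{theorem}\label{thm:upper}
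Every set of $n$ points in general position in $\Real^3$ has $O(n^{5+\eps})$ critical cubes.
\end{theorem}

\subsection{Lower bounds}\label{sec:lower}

We place tiny clusters of points near the vertices of $Q=[0,1]^d$.
The boxes near $Q$ are its images under the maps
\[
p\mapsto e^{A}(t+p+\Sigma p),
\]
where $t\in\Real^d$, the matrix $A$ is skew-symmetric, and $\Sigma=\mathrm{diag}(\sigma_1,\dots,\sigma_d)$.
For cubes, all $\sigma_i$ have a common value $\sigma$.
Let $V$ be the vector space of these parameters, either for cubes or for boxes.
For a facet $F$ of $Q$ with outer unit normal $n_F$ and a vertex $c\in F$, the linear form
\[
\ell_{F,c}=\langle n_F,\ t+\Sigma c+Ac\rangle
\]
on $V$ measures, to first order, the outward displacement of $F$ at $c$.

A \emph{scheme} is a sequence of steps, each of which adds one or two of these forms.
Let $W$ be the span of the forms added before a given step.
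We allow three kinds of steps.
\begin{itemize}
\item A \emph{stop} adds one form $\phi=\ell_{F,c}\notin W$.
\item A \emph{staircase} adds two forms $\phi=\ell_{F,c}$ and $\psi=\ell_{G,c}$ that are independent modulo $W$.
\item A \emph{comb} adds two forms $\phi=\ell_{F,c}$ and $\psi=\ell_{G,c}$ with $\phi\notin W$ and $\phi+\psi\in W$.
\end{itemize}
At the end, the forms must span the dual space of $V$.
A comb uses up only one dimension, yet it multiplies the count by as much as a staircase does.

\begin{lemma}\label{lem:scheme}
If a scheme has $N$ staircases and combs in total, then some set of $n$ points in general position has $\Omega(n^N)$ critical cubes or boxes, respectively, each with $\dim V$ distinct contact points.
\end{lemma}
\begin{proof}
We first solve a linear model.
An \emph{obstacle} is a set $\{\phi\ge a,\ \psi\ge b\}\subset V$ for a staircase or a comb, and a set $\{\phi\ge a\}$ for a stop.
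Fix an integer $q\ge1$.
After each step we keep a finite set of \emph{states}, each a linear assignment of values to the span of the forms added so far.
We maintain two properties.
First, for each obstacle, a state either violates one of its inequalities, or \emph{touches} it, meaning that one inequality is tight and the other, if present, is strict.
Second, the tight forms of the touched obstacles are a basis of the span.
Initially there is one trivial state.

For a stop, add the obstacle $\{\phi\ge0\}$ and extend each state by $\phi=0$.

For a staircase, add the obstacles $\{\phi\ge r,\ \psi\ge-r\}$ for $r=0,\dots,q$.
Extend each state in $q$ ways, by $(\phi,\psi)=(r,1-r)$ for $r=1,\dots,q$.
This extension touches obstacle $r$ with $\phi$ and obstacle $r-1$ with $\psi$, and it is outside the other new obstacles.

For a comb, choose $H$ larger than $|\phi+\psi|$ at every current state.
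Add the obstacles
\[
\{\phi\ge4Hr,\ \psi\ge-4Hr-2H\},\qquad r=1,\dots,q.
\]
Extend each state in $q$ ways, by $\phi=4Hr$.
Then $|\psi+4Hr|<H$.
So the extension touches obstacle $r$ with $\phi$, violates the first inequality of each later obstacle, and violates the second inequality of each earlier one.

We end with $O(q)$ obstacles and $q^N$ states, which are now points of $V$.
Replace each obstacle by the point
\[
c+\delta\Bigl(a\,n_F+b\,n_G-\Lambda\sum_{E}n_{E}\Bigr),
\]
where $E$ ranges over the other facets through $c$, and the term $b\,n_G$ is omitted for a stop.
Consider the box with parameters $\delta v$, where $v$ lies in a bounded neighborhood of the states.
The signed distance of this point from the hyperplane of $F$, positive on the inner side, is $\delta(\phi(v)-a)+O(\delta^2)$.
After division by $\delta$ it converges smoothly to $\phi(v)-a$ as $\delta\to0$, and the same holds for $G$.
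If $\Lambda$ is large and then $\delta$ is small, the point is strictly on the inner side of all remaining facets.

By the implicit function theorem, each state now yields an empty cube or box with $\dim V$ contact points in relative interiors of facets and with all other points outside.
Its contact equations are independent, so it survives a small perturbation of the points into general position.
Take $q=\Theta(n)$ and pad the set with distant points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $e_1,\dots,e_d$ be the standard basis.
For $j=1,\dots,\lfloor d/2\rfloor$, take a staircase at the origin with facets $(2j-1,-)$ and $(2j,-)$.
Its forms are $-t_{2j-1}$ and $-t_{2j}$.

If $d$ is even, add a stop at $e_1$ with facet $(1,+)$, whose form is $t_1+\sigma$.

If $d$ is odd, add a staircase at $e_1$ with facets $(1,+)$ and $(d,-)$, whose forms are $t_1+\sigma$ and $-t_d-A_{d1}$.
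Then take the facets $(1,-)$ and $(d,+)$ at $e_d$, whose forms are $-t_1-A_{1d}$ and $t_d+\sigma$.
The first form is not in $W$, and the sum $-t_1+\sigma+(t_d+A_{d1})$ is in $W$.
So this step is a comb.

At this point the span is generated by $t_1,\dots,t_d,\sigma$, together with $A_{1d}$ if $d$ is odd.
For each remaining entry $A_{ij}$ with $i<j$, take the facets $(i,+)$ and $(j,+)$ at $e_i+e_j$.
Their forms are
\[
t_i+\sigma+A_{ij}\qquad\text{and}\qquad t_j+\sigma-A_{ij},
\]
so each of these steps is a comb.
The scheme has $\lceil d/2\rceil$ staircases and $\binom d2$ combs, and Lemma~\ref{lem:scheme} applies.
\end{proof}

\subsection{Upper bounds}\label{sec:upper}

We return to $\Real^3$.
A critical cube with at most six contact points is pinned, so Lemma~\ref{lem:pinned} covers it.
Consider a cube with seven contact points.
Its equations must depend on all seven variables, so every axis has a contact.
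Hence either some axis has exactly one contact, or the axes have $3$, $2$ and $2$ contacts in some order.

In the latter case, call an axis with two contacts \emph{stapled} if they are on the same facet and \emph{clamped} if they are on opposite facets.
The cube, whether empty or not, has \emph{type} $w\in\{0,1,2\}$ if $w$ of its axes are clamped.

\begin{lemma}\label{lem:single}
There are $O(n^{5+\eps})$ critical cubes with seven contact points in which some axis has exactly one contact.
\end{lemma}
\begin{proof}
Say that this contact is on the top facet.
The six lateral contacts define an empty prism.
The prism determines the cube, because the seventh point is the first one met when the prism is extended upwards.
Now apply Lemma~\ref{lem:prism}.
\end{proof}

\begin{lemma}\label{lem:type0}
There are $O(n^{5+\eps})$ empty cubes of type $0$.
\end{lemma}
\begin{proof}
The axis with three contacts uses both of its facets, since otherwise the seven equations would depend on only six variables.
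So three facets have two contacts each, and they meet at a vertex $v$.
Shrink the cube towards $v$ until one of these six points reaches another facet.
The result is an empty pinned cube.
The original cube is its largest empty enlargement from $v$.
Hence each pinned cube is obtained $O(1)$ times, and Lemma~\ref{lem:pinned} applies.
\end{proof}

\paragraph*{Cubes of types $1$ and $2$.}
Let $w\in\{1,2\}$, and assume that the bound $O(n^{5+\eps})$ is known for type $w-1$.
Let $X(P)$ be the number of empty cubes of type $w$.
Fix a linear order on $P$.
At the cost of a constant factor, it suffices to count the cubes in which axis $3$ is clamped and the first of the five lateral contact points, denoted by $o$, satisfies $h_3(o)\ge x_3+s/2$.
We call these empty cubes \emph{targets}.
We group the targets by their set $B$ of five lateral contact pairs, so there are $O(n^5)$ groups.

Suppose first that $B$ has no two contacts on opposite facets.
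Then $B$ uses just two adjacent facets, and it determines $\theta$ and the planes of these facets up to $O(1)$ choices.
Each choice gives at most one target.
Indeed, two targets would have nested cross-sections, and the height of $o$ would be interior to both height ranges.
The larger cube avoids the top and bottom contact points of the smaller one, so its height range is contained in that of the smaller one, and the cubes coincide.
These groups contribute $O(n^5)$ targets.

From now on, $B$ has two contacts on opposite facets.
Its equations define a smooth curve of tuples $\gamma=(\theta,x_1,x_2,s)$.
Each $\gamma$ describes an infinite column with a square cross-section.
Let
\[
\eta_p(\gamma)=\frac{h_3(p)-h_3(o)}{s},
\]
and let $Q(\gamma,y)$ be the cube cut from the column by $y\le\eta\le y+1$.
With $p$ ranging over the points of $B$, put
\[
\alpha(\gamma)=\max_p\eta_p(\gamma)-1,\qquad
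\beta(\gamma)=\min\Bigl\{\min_p\eta_p(\gamma),\ -\tfrac13\Bigr\},\qquad
I(\gamma)=[\alpha(\gamma),\beta(\gamma)].
\]
Note that $I(\gamma)\subseteq[-1,-\frac13]$.
We keep only the open part of the curve where $\alpha<\beta$ and each point of $B$ lies in the relative interior of a side of the column.
There, every cube $Q(\gamma,y)$ with $y\in I(\gamma)$ has all the contact pairs of $B$.
Every target of the group is such a cube, with $\alpha<y<\beta$.
Each $\gamma$ carries at most one target, since the top contact is the first point above $o$ in the interior of the column.

Cut this part of the curve into $O(1)$ points and $O(1)$ open semialgebraic \emph{arcs} of constant complexity, on each of which every $u_i$ varies by at most $1/100$.
The cut points carry $O(n^5)$ targets over all groups.
Fix an arc, orient it, and call its elements \emph{moments}.
A point of $P$ is \emph{relevant} if it does not occur in $B$ and lies in $Q(\gamma,y)$ for some moment $\gamma$ and some $y\in I(\gamma)$.
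The next lemma shows that no point can travel from the top facet to the bottom facet along the arc.

\begin{lemma}\label{lem:sides}
The relevant points can be divided into \emph{upper} and \emph{lower} points so that, on the whole arc, $\eta_p>-\frac13$ for upper points and $\eta_p<0$ for lower points.
\end{lemma}
\begin{proof}
Let $p$ lie in one of the cubes at the moment $\gamma_0$, and let $s_0$ be the side length there.
Then $|p-o|\le\sqrt3s_0$ and $|\eta_p(\gamma_0)|\le1$.
Two points of $B$ lie on opposite facets.
So along the arc we have $s=\langle a,u_i\rangle$ for a fixed $i$ and a fixed vector $a$ with $|a|\le\sqrt3s_0$.
Thus both $s$ and $\langle p-o,u_3\rangle$ stay within $\sqrt3s_0/100$ of their values at $\gamma_0$.
It follows that $|\eta_p(\gamma)-\eta_p(\gamma_0)|<\frac16$ on the arc.
Declare $p$ upper if $\eta_p(\gamma_0)\ge-\frac16$, and lower otherwise.
\end{proof}

Write $U_p=\eta_p-1$ for upper points and $L_p=\eta_p$ for lower points.
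A relevant point is \emph{present} at $\gamma$ if it lies in the interior of the column.
For $y\in I(\gamma)$, the points of $P$ in the interior of $Q(\gamma,y)$ are exactly the present upper points with $U_p<y$ and the present lower points with $L_p>y$.

We call a moment $\gamma$ a \emph{$k$-event} if, for some $y\in I(\gamma)$, the cube $Q(\gamma,y)$ has depth at most $k$ and one of the following holds:
\begin{enumerate}[(E1)]
\item a relevant point lies on a lateral facet;
\item $y\in\{\alpha(\gamma),\beta(\gamma)\}$, and a relevant point lies on the top or bottom facet;
\item two relevant points lie on the top facet, or two lie on the bottom facet.
\end{enumerate}

\begin{lemma}\label{lem:events}
Over all groups and arcs, the number of $k$-events is $O(2^kn^{5+\eps})$.
\end{lemma}
\begin{proof}
In case (E1) the cube contains a prism.
In case (E2) it is pinned, because a point of $B$ satisfies a second equation; when $y=-\frac13$, this is equation~\eqref{eq:contact} for $o$ with $\lambda=\frac13$.
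In case (E3) it has type $w-1$.
In each case we get an object of depth at most $k$ that is defined by at most seven points and determines $(B,\gamma)$ up to $O(1)$ choices.

Keep each point of $P$ independently with probability $\frac12$.
With probability at least $2^{-7-k}$, such an object becomes an empty object of the same kind for the sample.
Every sample has $O(n^{5+\eps})$ of those, by Lemmas~\ref{lem:pinned} and~\ref{lem:prism} and the assumption on type $w-1$.
\end{proof}

Let $K$ be a large even constant, to be chosen later.
A moment $\gamma$ is \emph{deep} if $Q(\gamma,y)$ has depth at least $K$ for every $y\in I(\gamma)$.
The following lemma is the core of the proof.

\begin{lemma}\label{lem:calm}
There is an absolute constant $c_0$, independent of $K$, such that a closed subarc with no $2K$-event and no deep moment carries at most $c_0$ targets.
\end{lemma}
\begin{proof}
At a moment of the subarc, let $y^+$ be the minimum of $\beta$ and the $(K+1)$-st smallest value $U_p$ of a present upper point.
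Let $y^-$ be the maximum of $\alpha$ and the $(K+1)$-st largest value $L_p$ of a present lower point.
Values that do not exist are ignored.
Some $y^*\in I(\gamma)$ gives depth less than $K$, and hence $y^-\le y^*\le y^+$.
For every $y\in[y^-,y^+]$ the depth is at most $2K$, so none of (E1)--(E3) holds at $y$.

Let $S^+$ be the set of present upper points with $U_p<y^+$, and let $S^-$ be the set of present lower points with $L_p>y^-$.
We first show that these sets are constant on the subarc.
Fix a moment.
Since (E1) fails at $y^+$, no upper point with $U_p\le y^+$ lies on the boundary of the column.
So the presence of these points does not change near this moment.
If $y^+=\beta$, then no present upper point has $U_p=\beta$, as (E2) fails, and at most $K$ have $U_p<\beta$.
Both facts persist nearby, with the same points.
If $y^+<\beta$, then exactly one present upper point has $U_p=y^+$, as (E3) fails, and exactly $K$ have smaller values.
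This too persists nearby, with the same points.
Hence $S^+$ is locally constant, and therefore constant.
The argument for $S^-$ is symmetric.

At a target, the top contact is the unique present upper point with the least $U_p$, and this value is less than $\beta$.
So the top contact belongs to $S^+$.
Likewise, the bottom contact belongs to $S^-$.
We may assume that there is a target, and we fix a point $l\in S^-$.

Say that $p\in S^+$ \emph{dives} at the moments where $U_p<L_l$.
This is a semialgebraic condition of constant complexity, so for each $p$ these moments form at most $\nu$ intervals, where $\nu$ is an absolute constant.
No point of $S^+$ dives at a target of the subarc.
Call the open subarc between two consecutive targets a \emph{gap}, and let $D(p)$ be the set of gaps in which $p$ dives at some moment.
Then $|D(p)|\le\nu$.

Suppose that $p\ne p'$ are the top contacts of two targets.
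The difference $U_p-U_{p'}$ has opposite signs at these targets, so it vanishes somewhere between them.
There, the common value is less than $y^+$, because $p,p'\in S^+$.
It is then less than $y^-$, because (E3) fails on $[y^-,y^+]$.
Since $y^-<L_l$, both points dive.
Thus $D(p)\cap D(p')$ contains a gap that lies between the two targets.

Now choose one target for each distinct top contact.
We obtain moments $\gamma_1<\dots<\gamma_m$ and sets $D_1,\dots,D_m$ of at most $\nu$ gaps each, such that for all $i<j$ the set $D_i\cap D_j$ contains a gap between $\gamma_i$ and $\gamma_j$.
We claim that any such system has $m\le f(\nu)$, where
\[
f(0)=1,\qquad f(\nu)=1+\nu f(\nu-1).
\]
This is clear for $\nu=0$.
Otherwise, assign to each $j>1$ a gap of $D_1\cap D_j$ that precedes $\gamma_j$.
Consider the indices that receive the same gap $g$.
As $g$ precedes all their moments, they still form such a system after $g$ is deleted from their sets.
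So there are at most $f(\nu-1)$ of them, and the claim follows.

There are therefore at most $f(\nu)$ distinct top contacts, and the same argument bounds the number of bottom contacts.
Together with $B$, a top contact and a bottom contact determine $O(1)$ cubes.
\end{proof}

It remains to count the gaps that contain a deep moment, where gaps are now taken between consecutive targets of an entire arc.
Let $R$ contain each point of $P$ independently with probability $1/K$.

\begin{lemma}\label{lem:deep}
Over all groups and arcs, the number of gaps that contain a deep moment is $O\bigl(K^5(\mathbb E[X(R)]+n^{5+\eps})\bigr)$, with a constant independent of $K$.
\end{lemma}
\begin{proof}
Fix such a gap and a deep moment $\gamma^*$ in it.
Form one set from the $K/2$ present upper points with the smallest $U_p$, and another from the $K/2$ present lower points with the largest $L_p$.
Omit a set if there are too few points to form it.
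For every $y\in I(\gamma^*)$, one of these sets lies entirely in the interior of $Q(\gamma^*,y)$.
Call the gap \emph{marked} if $R$ meets each of the sets formed and contains the five points of $B$.
This has probability at least $(1-e^{-1/2})^2K^{-5}>K^{-5}/7$.

Suppose that the gap is marked.
Consider the moments $\gamma$ from its initial target up to $\gamma^*$ at which some $Q(\gamma,y)$ with $y\in I(\gamma)$ is empty with respect to $R$.
They form a closed set that contains the initial target and does not contain $\gamma^*$.
Let $\gamma'$ be the last of them, and let $Q(\gamma',y)$ be a corresponding cube.

We claim that either this cube satisfies one of (E1)--(E3) with points of $R$, or it has a relevant point of $R$ on both its top and its bottom.
Suppose not.
If it has a relevant point of $R$ on one of these two facets, then $y$ is interior to $I(\gamma')$, and we can move the cube slightly away from that point.
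So in any case some closed cube $Q(\gamma',y')$ with $y'\in I(\gamma')$ contains no relevant point of $R$.
The same then holds slightly after $\gamma'$, a contradiction.

In the first alternative, we obtain an empty prism, an empty pinned cube, or an empty cube of type $w-1$ for the set $R$.
There are $O(n^{5+\eps})$ of these.
In the second, we obtain an empty cube of type $w$ for $R$.
Each such object determines $(B,\gamma')$ up to $O(1)$ choices, so it is obtained from $O(1)$ gaps.
The number of marked gaps is thus $O(X(R)+n^{5+\eps})$.
Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider an arc with $e$ moments that are $2K$-events and $g$ gaps that contain a deep moment.
By Lemma~\ref{lem:calm}, among any $c_0$ consecutive gaps there is one whose closure contains a $2K$-event or a deep moment.
A target is never at a deep moment, so the arc carries at most $c_0(1+2e+g)$ targets.
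Summing over all arcs and using Lemmas~\ref{lem:events} and~\ref{lem:deep}, we get
\begin{equation}\label{eq:rec}
X(P)\le C_K\,n^{5+\eps}+C\,K^5\,\mathbb E[X(R)],
\end{equation}
where $C$ does not depend on $K$.

Choose $K$ so that $K^\eps\ge4C$.
For all $n$ beyond some $n_0(K)$, the binomial variable $|R|$ satisfies $\mathbb E[|R|^{5+\eps}]\le2(n/K)^{5+\eps}$.
Let $M_N$ be the supremum of $X(P)/|P|^{5+\eps}$ over all nonempty sets of at most $N$ points in general position.
It is finite because $X(P)=O(|P|^7)$.
Applying~\eqref{eq:rec} for $n>n_0(K)$ and the trivial bound otherwise gives
\[
M_N\le C_K'+2CK^{-\eps}M_N\le C'_K+\tfrac12M_N,
\]
with $C_K'$ independent of $N$.
Hence $X(P)=O(n^{5+\eps})$.

Starting from Lemma~\ref{lem:type0}, this proves the bound for type $1$ and then for type $2$.
All other critical cubes are covered by Lemmas~\ref{lem:pinned} and~\ref{lem:single}.
\end{proof}

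\section{Maximal Empty Boxes}\label{sec:boxes}

In a fixed orientation, a maximal empty box is held by one contact on each facet.
As the orientation varies, these boxes form families whose vertices are critical boxes.
A critical box has $\binom d2+2d$ contact pairs, that is, nine in $\Real^3$.

\begin{theorem}\label{thm:boxes}
For every fixed $d\ge2$ and all large $n$, some set of $n$ points in general position in $\Real^d$ has $\Omega(n^{d(d+1)/2})$ critical boxes, each of them maximal in its orientation.
Every set of $n$ points in general position in $\Real^3$ has $O(n^{6+\eps})$ critical boxes.
\end{theorem}
\begin{proof}
For the lower bound we give a scheme.
For $i=1,\dots,d$, with indices modulo $d$, take a staircase at $e_i$ with facets $(i,+)$ and $(i+1,-)$.
Its forms are $t_i+\sigma_i$ and $-t_{i+1}-A_{i+1,i}$.
These $2d$ forms and the entries $A_{ij}$ with $i<j$ together are a basis of the dual of $V$.
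Then, for each $i<j$, take the facets $(i,+)$ and $(j,+)$ at $e_i+e_j$.
Their forms are $t_i+\sigma_i+A_{ij}$ and $t_j+\sigma_j-A_{ij}$, so this step is a comb.
Lemma~\ref{lem:scheme} applies with $N=d+\binom d2$.
Each resulting box has a contact point in the relative interior of every facet, so it is maximal.

For the upper bound, consider a critical box in $\Real^3$.
By general position, every facet has at least one and at most three contact pairs.
Call a contact point \emph{multiple} if it lies on two or more facets.
Call a facet \emph{loose} if it has exactly one contact point and that point is not multiple.

While the box has at least seven contact points and a loose facet, push that facet inwards until it meets another contact point.
This happens before the box collapses, since at most three of the other contact points are on the opposite facet.
The new box is critical and has one contact point fewer.
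The old box is recovered by pushing the same facet outwards until it meets a new point.
So it suffices to count the boxes at which the process stops.
Those with at most six contact points number $O(n^6)$.

Suppose that a box has $m\ge7$ contact points and no loose facet.
At least three facets have exactly one contact pair, and these pairs belong to multiple points.
But at most $2(9-m)$ pairs belong to multiple points.
Hence $m=7$, and the multiple points lie on at most four facets.
So some facet, say the top, contains no multiple point.
It has $c\in\{2,3\}$ contact points.

Fix the other $9-c$ contact pairs, which involve $7-c$ points.
They define a manifold of dimension $c-1$ in the eight variables other than $x_3'$.
For each point $z$ that is not fixed, let
\[
f_z=h_3(z)+\Lambda\max\{0,\ x_1-h_1(z),\ h_1(z)-x_1',\ x_2-h_2(z),\ h_2(z)-x_2',\ x_3-h_3(z)\}.
\]
As in Lemma~\ref{lem:prism}, for large $\Lambda$ the box is a simple vertex of the region $x_3'\le\min_z f_z$.
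By Lemma~\ref{lem:env}, the number of these boxes is $O(n^{7-c}\cdot n^{c-1+\eps})=O(n^{6+\eps})$.
\end{proof}

\end{document}
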